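\documentclass[english,letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\we}{\wedge}

\begin{document}
\title[]{On the completeness of $E(2)$-invariant K\"ahler-Einstein metrics
and Calabi's tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maschler and Ream on the existence and
classification of complete diagonal K\"ahler-Einstein metrics in dimension four
with a cohomogeneity one action of the Euclidean group $E(2)$. An explicit
substitution turns their ODE system into Calabi's equation for a radial
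potential on a tube domain. It follows that the complete metrics are all
isometric to Calabi's inhomogeneous metric.
\end{abstract}

\maketitle
\thispagestyle{empty}

%-----------------------
\section{Introduction}

Under a cohomogeneity one action the K\"ahler-Einstein condition becomes a
system of ODEs, and the main task is to decide which solutions give complete
metrics. For diagonal metrics in dimension four, Dancer and Strachan \cite{ds}
studied this problem for the group $SU(2)$ and found complete triaxial examples.
Maschler and Ream \cite{mr} treated the non-compact group $E(2)$ of rigid
motions of the plane, with the following outcome.

\begin{thm}[Maschler-Ream]
Complete triaxial K\"ahler-Einstein metrics with a cohomogeneity one action of
$E(2)$ exist in dimension four. Among the solutions of the diagonal
K\"ahler-Einstein system, they correspond exactly to the unstable curves of a
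ray of equilibria.
\end{thm}

The exact formulation is Theorem~\ref{main} below. The proof in \cite{mr}
divides phase space into three regions, finds the asymptotics of solutions in
each, estimates the unstable curves by means of barriers, and checks the
smoothness conditions of Verdiani and Ziller \cite{vz} for both the metric and
the K\"ahler form. The same scheme was later applied to related equations in
\cite{mr2}, \cite{jm}.

Our purpose is to give a proof which needs none of these steps. If $a$, $b$, $c$
are the coefficients of the metric, we regard $f=\log(ac)$ as a function of
$r=b/a$. The system then collapses to
\[
f'f''=re^{2f}.
\]
Each part of the theorem can be read off from this equation. Convexity of $f$
puts the left end of \emph{every} solution at finite distance, and boundedness
of two Killing fields then forces the initial condition. In the holomorphic
coordinates supplied by $r$, the function $f$ is a K\"ahler potential, so one
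smooth function extends the metric and the K\"ahler form together. Finally, a
one-line computation gives $f'^2\le\frac32f''$, which implies completeness.

The equation, and the complete metric on a tube in $\C^2$ which it defines, are
due to Calabi \cite{ca}. Wolf \cite{wo} studied this metric by way of its
Euclidean symmetry, and it is also a special case of the metrics of Cheng and
Yau \cite{cy}. The closest treatment of the ODE known to us is that of
Caib\u{a}r, Loi and Mossa \cite[Section~2]{clm}. They construct the solution
that is regular at the origin by a contraction in a space of holomorphic
functions, and Proposition~\ref{prop:regular} is a real variant of this. Our
continuation argument at the right endpoint appears there too, as do identities
which imply the above inequality. What we add is the identification of the
system in \cite{mr} with Calabi's equation, which we have not seen in the
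literature, and the resulting proof of the classification. No result of these
papers is assumed. We use only basic ODE theory, the contraction principle and
the usual formula for the Ricci form. The local Ricci-flat metrics which are
also studied in \cite{mr} will not be considered.

Section~\ref{sec:setup} describes the metrics and the ODE system.
Section~\ref{sec:proof} contains the theorem and its proof, and
section~\ref{sec:rem} a few remarks.

%-----------------------
\section{Cohomogeneity one metrics under the Euclidean group}\label{sec:setup}

Write elements of $E(2)=SO(2)\ltimes\R^2$ as $(A_\theta,y)$, where $A_\theta$
is the rotation with columns $e_1=(\cos\theta,\sin\theta)$ and
$e_3=(-\sin\theta,\cos\theta)$. The forms
\[
\sig_1=e_1\cdot dy,\qquad \sig_2=d\theta,\qquad \sig_3=e_3\cdot dy
\]
are a left-invariant coframe. The metrics and K\"ahler forms of
\cite[Section~10]{mr} are
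\begin{align}
g&=(abc)^2dt^2+a^2\sig_1^2+b^2\sig_2^2+c^2\sig_3^2,\label{metric}\\
\om&=abc^2\,dt\we\sig_3+ab\,\sig_1\we\sig_2,\label{form}
\end{align}
where the functions $a$, $b$, $c$ of $t$ obey the K\"ahler-Einstein system with
Einstein constant $-1$,
\begin{equation}\label{system}
2\dot a/a=c^2-a^2,\qquad 2\dot b/b=a^2+c^2,\qquad 2\dot c/c=a^2-c^2+2a^2b^2 .
\end{equation}
The coefficients of a metric cannot vanish, and their signs affect neither
\eqref{metric} nor \eqref{system}. So by a \emph{solution} we mean a positive
solution of \eqref{system} on its maximal interval $(\xi,\eta)$, and we identify
solutions that differ by a shift in $t$.

Let $M$ be a complete Riemannian $4$-manifold with an isometric action of
$E(2)$. We say that a solution \emph{yields the complete metric of $M$} if there
is an equivariant local isometry from $((\xi,\eta)\times E(2),g)$ to $M$. This
allows any discrete principal stabilizer and any way of attaching non-principal
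orbits.

The points $(q,0,q)$, $q>0$, are equilibria of \eqref{system}, once denominators
are cleared. A solution lies \emph{along an unstable curve} of $(q,0,q)$ if
$\xi=-\infty$ and $(a,b,c)\to(q,0,q)$ as $t\to-\infty$.

%-----------------------
\section{The complete metrics}\label{sec:proof}

\begin{thm}\label{main}
A solution of \eqref{system} yields a complete K\"ahler-Einstein metric on a
cohomogeneity one $E(2)$-manifold if and only if it lies along an unstable curve
of an equilibrium $(q,0,q)$ with $q>0$.

For each $q>0$ there is exactly one such solution. Its metric and K\"ahler form
extend smoothly to a complete K\"ahler-Einstein structure on
$E(2)\times_{SO(2)}\R^2$, and these structures are holomorphically isometric to
one another.
\end{thm}

\begin{proof}
Below we single out a class of solutions called regular. By
Proposition~\ref{prop:necessary}, each of the two conditions in the theorem
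implies regularity. By Proposition~\ref{prop:regular}, a regular solution lies
along an unstable curve, and there is exactly one for each $q$.
Propositions~\ref{prop:bolt} and \ref{prop:complete} show that it yields a
complete K\"ahler-Einstein metric with the stated properties.
\end{proof}

We begin with the change of variables. Primes denote derivatives with respect to
$r$ when applied to $f$.

\begin{lemma}\label{lem:change}
Setting $r=b/a$ and $f=\log(ac)$ gives a bijection between solutions of
\eqref{system} and maximal solutions $f:(r_0,R)\to\R$ of
\begin{equation}\label{calabi}
f'f''=re^{2f}\qquad\text{in the region } r>0,\ f'>0.
\end{equation}
Under this bijection
\begin{equation}\label{dict}
dr=ab\,dt,\qquad a^2=f'/r,\qquad b=ra,\qquad c^2=f''.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=ab$. The map $(a,b,c)\mapsto(r,f,p)$ is a diffeomorphism from the
positive octant onto $\{r>0,\ p>0\}$, and it transforms \eqref{system} into
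\[
\dot r=ra^2=p,\qquad \dot f=a^2b^2=p^2,\qquad \dot p=pc^2=re^{2f}.
\]
Dividing this vector field by $p>0$ preserves its orbits and makes $r$ the
parameter. The result is $f'=p$ and $p'=c^2=re^{2f}/p$.
\end{proof}

\subsection{Solutions}

By \eqref{calabi}, $f'$ is positive and increasing. Hence as $r\to r_0$, that
is, as $t\to\xi$, it has a finite limit $p_0\ge0$. As $r_0\ge 0$ is finite, $f$
also has a finite limit $f_0$. If $r_0$ and $p_0$ were both positive, the
solution would continue past $r_0$. Therefore
\begin{equation}\label{end}
r_0p_0=0.
\end{equation}
We call the solution \emph{regular} if $r_0=p_0=0$.

\begin{prop}\label{prop:necessary}
A solution which yields a complete metric, or lies along an unstable curve, is
regular.
\end{prop}

\begin{proof}
We first show that $a$ and $c$ are bounded as $t\to\xi$. Along an unstable curve
this is clear. Suppose the solution yields the complete metric of $M$. The curve
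$t\mapsto(t,\mathrm{id})$, $\xi<t\le t_1$, has length
\[
\int_\xi^{t_1}abc\,dt=\int_{r_0}^{r_1}\sqrt{f''}\,dr
\le\frac12\int_{r_0}^{r_1}(1+f'')\,dr<\infty,
\]
so its image in $M$ converges as $t\to\xi$. Along this image, the Killing fields
of $M$ generated by the translations in $y_1$ and $y_2$ have lengths $a$ and
$c$. These are therefore bounded.

Now let $a^2,c^2\le C$ near $\xi$. By \eqref{calabi} and \eqref{dict},
\[
f'=a^2r\le Cr,\qquad re^{2f}=c^2f'\le Cf'.
\]
In the limit, $p_0\le Cr_0$ and $r_0e^{2f_0}\le Cp_0$. By \eqref{end}, both
$r_0$ and $p_0$ vanish.
\end{proof}

\begin{prop}\label{prop:regular}
For each $q>0$ there is exactly one regular solution with $f_0=2\log q$. Near
$r=0$ it has the form $f(r)=\phi(r^2)$, with $\phi$ smooth on a neighborhood of
$0$. It lies along an unstable curve of $(q,0,q)$, and no other solution does.
\end{prop}

\begin{proof}
Equation \eqref{calabi} is invariant under
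\begin{equation}\label{scale}
f(r)\mapsto f(qr)+2\log q,
\end{equation}
so for the first two assertions we may take $q=1$. For a regular solution,
\eqref{calabi} integrates to
\begin{equation}\label{integrated}
f'(r)^2=\int_0^r2\rho\,e^{2f(\rho)}\,d\rho ,
\end{equation}
and differentiating \eqref{integrated} gives back \eqref{calabi}. For
$\phi(s)=f(\sqrt s)$, equation \eqref{integrated} together with $f'>0$ and
$f_0=0$ is equivalent to $\phi=T\phi$, where
\[
(T\phi)(s)=\frac12\int_0^s\Big(\int_0^1e^{2\phi(\tau u)}\,d\tau\Big)^{1/2}du .
\]
Let $I\subset[-\frac12,\frac12]$ be a closed interval containing $0$, and let
$\phi$, $\psi$ lie in the closed unit ball of $C(I)$, with the supremum norm. By
the triangle inequality in $L^2(0,1)$,
\[
\|T\phi\|\le\tfrac e4,\qquad
\|T\phi-T\psi\|\le\tfrac14\|e^\phi-e^\psi\|\le\tfrac e4\|\phi-\psi\|.
\]
As $e<4$, $T$ has exactly one fixed point in this ball. It is smooth, because
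$T$ maps $C^k$ into $C^{k+1}$. Taking $I=[-\frac12,\frac12]$ gives a regular
solution of the required form. Any regular solution with $f_0=0$ gives a fixed
point in the unit ball of $C([0,\delta])$ for small $\delta$. It thus agrees
with ours near $0$, and hence everywhere.

Since $\phi'(0)=\frac12$ for $q=1$, we have $a^2=f'/r\to q^2$ as $r\to0$ for
every $q$. Then $b=ra\to0$ and $c=e^f/a\to q$, while $\xi=-\infty$ because
$dt=dr/(a^2r)$. Conversely, a solution along an unstable curve of $(q,0,q)$ has
$f_0=2\log q$, and is regular by Proposition~\ref{prop:necessary}.
\end{proof}

\subsection{The bolt}

Fix a regular solution $f:(0,R)\to\R$. Consider the tube
\[
M=\{x+iy\in\C^2\ :\ |x|<R\},
\]
on which $E(2)$ acts by $(A,v)\cdot z=Az+iv$. The map
$[(A,y),w]\mapsto Aw+iy$ identifies $M$ with $E(2)\times_{SO(2)}\{|w|<R\}$, which
is equivariantly diffeomorphic to $E(2)\times_{SO(2)}\R^2$. The singular orbit,
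or bolt, is the plane $x=0$. By Proposition~\ref{prop:regular}, the function
$F=f(|x|)$ is smooth on all of $M$. Writing
$F_{jk}=\partial^2F/\partial x_j\partial x_k$, set
\[
\hat g=\sum F_{jk}\,(dx_jdx_k+dy_jdy_k),\qquad
\hat\om=\sum F_{jk}\,dx_j\we dy_k=2i\partial\bar\partial F.
\]

\begin{prop}\label{prop:bolt}
The pair $(\hat g,\hat\om)$ is an $E(2)$-invariant K\"ahler-Einstein structure
on $M$ which extends \eqref{metric} and \eqref{form} across the bolt. Up to
holomorphic isometry it is independent of $q$.
\end{prop}

\begin{proof}
For $x\ne0$, the matrix $(F_{jk})$ has eigenvalue $f''=c^2$ in the direction of
$x$, and $f'/r=a^2$ in the orthogonal direction. By continuity it is $q^2$ times
the identity at $x=0$. Thus it is positive definite everywhere, with determinant
$e^{2F}$. So $\hat g$ is K\"ahler, and its Ricci form is
\[
-i\partial\bar\partial\log\det(F_{jk})=-2i\partial\bar\partial F=-\hat\om.
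\]
It is invariant since $F$ is.

The map $(t,A_\theta,y)\mapsto r(t)e_3+iy$ is an equivariant diffeomorphism from
$(\xi,\eta)\times E(2)$ onto $M\setminus\{x=0\}$. Under it
\[
dx=-r\sig_2\,e_1+dr\,e_3,\qquad dy=\sig_1\,e_1+\sig_3\,e_3,
\]
so that $\hat g$ and $\hat\om$ pull back to
\[
a^2(r^2\sig_2^2+\sig_1^2)+c^2(dr^2+\sig_3^2)\qquad\text{and}\qquad
a^2r\,\sig_1\we\sig_2+c^2dr\we\sig_3 .
\]
By \eqref{dict} these are $g$ and $\om$. Lastly, \eqref{scale} shows that
$z\mapsto qz$ is an isometry from the tube with parameter $q$ to the one with
parameter $1$.
\end{proof}

\subsection{Completeness}

\begin{prop}\label{prop:complete}
The metric $\hat g$ is complete.
\end{prop}

\begin{proof}
By \eqref{calabi},
\[
(re^{2f})'\ge2re^{2f}f'=2f'^2f''=\tfrac23(f'^3)'.
\]
Both $re^{2f}$ and $f'^3$ tend to $0$ as $r\to0$. Hence
$f'f''=re^{2f}\ge\frac23f'^3$, that is,
\begin{equation}\label{gradient}
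|dF|^2_{\hat g}=f'^2/f''\le\tfrac32 .
\end{equation}
In particular the positive function $1/f'$ has derivative at most $-\frac23$, so
$R$ is finite. If $f$ were bounded, then $f'$ would be bounded by
\eqref{integrated}, and the solution would continue past $R$. Thus $f\to\infty$
as $r\to R$.

Consider all curves in $M$ of length at most $L$ starting at the origin. By
\eqref{gradient}, $F$ is uniformly bounded on them, so they lie in a set
$\{|x|\le R_1\}$ with $R_1<R$. On this set $\hat g$ dominates a positive
constant multiple of the Euclidean metric, since its coefficients depend only on
$x$. Hence $y$ is uniformly bounded on these curves as well. Balls in
$(M,\hat g)$ are therefore relatively compact, and $\hat g$ is complete.
\end{proof}

%-----------------------
\section{Remarks}\label{sec:rem}

First, the complete metrics are triaxial, meaning that no ratio of two of $a$,
$b$, $c$ is constant. Indeed $b/a$ and $b/c$ are positive and tend to $0$ at the
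bolt. The ratio $a/c$ tends to $1$ there, and $a\equiv c$ would give
$\dot a=0<\dot c$ in \eqref{system}.

Second, the linearization of \eqref{system} at $(q,0,q)$ has eigenvalues $q^2$,
$0$, $-2q^2$, and the unstable direction is that of the $b$-axis. The half $b>0$
of the unstable manifold is thus a solution tending to $(q,0,q)$ as
$t\to-\infty$. By the uniqueness in Proposition~\ref{prop:regular}, our use of
the term unstable curve agrees with the standard one.

Third, no further complete Einstein manifolds $M$ arise if the equivariant local
isometry of section~\ref{sec:setup} is required only over a subinterval of
$(\xi,\eta)$. Einstein metrics are real-analytic in normal coordinates
\cite{dk}, and a Killing field restricts to a Jacobi field along any geodesic.
So along the geodesic of $M$ extending $t\mapsto(t,\mathrm{id})$, the squared
lengths of the two translation fields are analytic in arclength. They therefore
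equal $a^2$ and $c^2$ over all of $(\xi,\eta)$, and the proof of
Proposition~\ref{prop:necessary} goes through.

Finally, the quantity used to obtain \eqref{gradient} is
\[
re^{2f}-\tfrac23f'^3=ab\big(c^2-\tfrac23a^2b^2\big).
\]
It appears in \cite[Section~9]{mr} as a first integral of the corresponding
system for the Heisenberg group. For $E(2)$ it is increasing rather than
constant, which is all that completeness requires.

\end{document}
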